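\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\e}{\varepsilon}
\newcommand{\spt}{\operatorname{spt}}

\title{Minimal surfaces of every genus bounded by two convex curves in $\HH\times\R$ and Sol$_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the analogue of Meeks' convex curve conjecture is false in $\HH\times\R$, in Sol$_3$, and in every warped product where some vertical plane is more curved than the horizontal plane at the same point. In these spaces, two strictly convex curves in parallel slices can bound area minimizing surfaces of any prescribed genus. In $\HH\times\R$ we also find the exact range of distances between the slices for which the genus is unbounded.
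\end{abstract}

\section{Introduction}

In 1956, Shiffman \cite{Sh} proved that a minimal annulus in $\R^3$ spanning two convex curves in parallel planes meets every intermediate plane in a convex curve. Meeks \cite{Me} later conjectured that the topological assumption is superfluous: a compact connected minimal surface with such a boundary should have genus zero.

Several cases of the conjecture are known. Schoen \cite{Sc} proved it for boundaries with two vertical planes of symmetry, Ros \cite{Ro} when one curve is a vertical translate of the other, and Traizet \cite{Tr} when the planes are close enough. Meeks and White \cite{MW} showed that there are at most two minimal annuli, and Ekholm, White and Wienholtz \cite{EWW} that every connected solution is embedded. The conjecture is listed as open in \cite{Lo}; see also \cite{Tk}.

The question makes sense in any warped product $\Sigma\times_f\R$, since the slices $\Sigma\times\{t\}$ are totally geodesic and congruent. The main examples are $\HH\times\R$ and Sol$_3$. In $\HH\times\R$, Nelli and Rosenberg \cite{NR} described the catenoids, and Hauswirth \cite{Ha} studied annuli foliated by curves of constant curvature. Coskunuzer \cite{Co} constructed complete area minimizing surfaces of arbitrary topology, with boundary at infinity. We know of no earlier result on the genus of compact surfaces spanning two general convex curves in these spaces.

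We answer the question in the negative. A closed curve in $\Sigma$ is called \emph{strictly convex} if it is smooth, bounds a disk and has positive geodesic curvature towards that disk. Area minimizing is meant in the sense of integral currents, and $K$ is the Gauss curvature of $\Sigma$.

\begin{theorem}\label{main}
Suppose that for some $p\in\Sigma$ and some unit vector $v\in T_p\Sigma$,
\begin{equation}\label{hyp}
\nabla^2f(v,v)+K(p)f(p)<0.
\end{equation}
Let $g\geq0$ be an integer. Then every neighborhood of $p$ contains a strictly convex curve $\Gamma$ with the following property, for some $h>0$. There are area minimizing currents in $\Sigma\times_f\R$ with boundary $\Gamma\times\{h\}-\Gamma\times\{-h\}$, and each of them is a compact, connected, smoothly embedded surface of genus $g$.
\end{theorem}

Condition \eqref{hyp} says that the vertical plane through $v$ has larger sectional curvature than the horizontal plane.

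\begin{corollary}\label{cor}
The conclusion of Theorem \ref{main} holds in Sol$_3$, and in $\Sigma\times\R$ whenever $K<0$ somewhere. In particular, it holds in $\HH\times\R$, and in $\Sigma\times\R$ for every non-flat metric on $\Sigma=\R^2$ that is Euclidean outside a compact set.
\end{corollary}

Thus the conjecture does not survive arbitrarily small perturbations of the Euclidean metric. Our two curves are vertical translates of each other, and in $\HH\times\R$ they have two vertical planes of symmetry. So the theorems of Ros and Schoen also fail there.

The slices in Theorem \ref{main} are close to each other. In $\HH\times\R$ this is not needed.

\begin{theorem}\label{height}
Let $0<h<\pi/2$ and $g\geq0$. There is a strictly convex curve $\Gamma\subset\HH$ such that every area minimizing current with boundary $\Gamma\times\{h\}-\Gamma\times\{-h\}$ is a connected embedded surface of genus at least $g$. If $h\geq\pi/2$, no compact connected minimal surface has its boundary in the slices $t=\pm h$ and meets both.
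\end{theorem}

The last assertion is well known and is included to show that the range of $h$ is sharp. We stress that these results do not decide the conjecture in $\R^3$. In all three space forms the left side of \eqref{hyp} vanishes. Nor do they cover horoconvex curves in $\HH$.

The proof of Theorem \ref{main} uses thin convex domains around a geodesic. Each cross section of the boundary consists of the four vertices of a small rectangle, and a minimizer follows the shorter pair of opposite sides. The choice changes where the rectangle is a square. This is the condition of Jenkins and Serrin \cite{JS} for a minimal graph with infinite boundary values, and a flux formula shows that the change takes place along exactly one copy of Scherk's graph. In $\R^3$ the width of a convex domain is concave, so there are at most two changes. Under \eqref{hyp} there can be any even number. Convex domains with thin necks in negative curvature were used before, for the fundamental gap, by Bourni, Clutterbuck, Nguyen, Stancu, Wei and Wheeler \cite{BC} and by Khan and Nguyen \cite{KN}.

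In Section \ref{flux} we classify the minimizers in a Euclidean prism. The curves are constructed in Section \ref{domains}, and the theorems are proved in Sections \ref{genus} and \ref{large}.

\section{Preliminaries}

The metric of $\Sigma\times_f\R$ is $ds_\Sigma^2+f^2dt^2$, where $f>0$ is smooth. A horizontal plane has curvature $K$, and the plane spanned by a unit vector $v\in T\Sigma$ and $\partial_t$ has curvature $-\nabla^2f(v,v)/f$.

\begin{proof}[Proof of Corollary \ref{cor}, assuming Theorem \ref{main}]
For $f\equiv1$, condition \eqref{hyp} reads $K(p)<0$. A non-flat metric on $\R^2$ that is Euclidean outside a compact set has total curvature zero, so it has such a point. The space Sol$_3$ is $\HH\times_y\R$, where $y$ is the second coordinate of the upper half-plane \cite{Ng}. Along the geodesic $s\mapsto(\tanh s,1/\cosh s)$ we have $y''+Ky=-2$ at $s=0$.
\end{proof}

We write $\|T\|$ for the mass measure of a current $T$. For an integer valued $BV$ function $\theta$, we write $\partial\theta$ for the boundary of the $3$-current with multiplicity $\theta$. If $\theta$ is the characteristic function of a set, this boundary is oriented by the outer normal.

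We use the following standard facts about two-dimensional minimizing currents in $3$-manifolds.

\begin{enumerate}
\item[(A)] Away from its boundary, the support is a smooth embedded minimal surface and the monotonicity formula holds \cite{Si}.
\item[(B)] Let $T_j$ be locally minimizing, with locally bounded masses. Suppose that the metrics and the embedded, multiplicity one boundary curves converge smoothly. Then a subsequence converges to a locally minimizing current $T$, and the mass measures and the supports converge \cite{Si}. If $T$ is a smooth embedded surface with boundary and has multiplicity one, then on compact sets so is $T_j$ for large $j$, and the convergence is $C^1$ up to the boundary \cite{Al}.
\item[(C)] Suppose the boundary is a smooth embedded curve of multiplicity one. Near a boundary point, the support is either a smooth surface with that boundary or a smooth surface passing through the curve \cite{HS,St}.
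\end{enumerate}

\section{Flux formula}\label{flux}

In this section we work in Euclidean space with coordinates $(X,Y,Z)$. Given $a,b>0$, let $Q=(-a,a)\times(-b,b)$. We consider closed sets $D$ in the $(X,Y)$-plane of three kinds:
\begin{enumerate}
\item[i)] the strip $\R\times[-a,a]$;
\item[ii)] when $a<b$, a half of this strip closed by a smooth convex cap, symmetric in $Y$;
\item[iii)] the empty set.
\end{enumerate}
Let $2w(X)$ be the length of the section of $D$ at $X$, and put
$$L_0(X)=4\min\{w(X),b\}.$$
Let $T_0=D\times\{\pm b\}$, oriented by the normals pointing into the slab $|Z|<b$, and put $T_\theta=T_0+\partial\theta$. We call $T_0$ the \emph{films}. When $D$ is the strip and $\theta$ is the characteristic function of $\R\times Q$, the current $T_\theta$ is $\R\times\{\pm a\}\times[-b,b]$. We call it the \emph{walls}.

Suppose now that $D$ is the strip and $a=b=\pi/2$. Scherk's solution on $Q$ is
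$$u(Y,Z)=\log\frac{\cos Y}{\cos Z}.$$
Let $\theta_S$ be the characteristic function of $\{X<u\}\subset\R\times Q$, and let $S=T_{\theta_S}$. This is the smooth surface $\cos Y=e^X\cos Z$ in $\R\times\overline Q$, bounded by the four edges of the prism. It converges smoothly to the walls as $X\to-\infty$ and to the films as $X\to+\infty$. Each piece $S\cap\{|X|\leq R\}$ is a disk, and $S$ meets the $X$-axis once, transversally.

The unit normal field of the translates of $S$ is
$$\xi=\frac{(1,\tan Y,-\tan Z)}{\sqrt{1+\tan^2Y+\tan^2Z}}.$$
It is divergence free. It equals the outer normal of the prism on the faces $Y=\pm\pi/2$, and the inner normal on the faces $Z=\pm\pi/2$. Let $\xi_1$ be its first component, and put
$$\sigma=\int_Q\xi_1>0,\qquad \mathcal F_\theta(X)=\int_Q\theta(X,\cdot)\,\xi_1.$$

\begin{lemma}\label{lem-flux}
Let $\theta\in BV_{loc}$ vanish outside $\R\times Q$. For almost all $X_1<X_2$, with $I=(X_1,X_2)$,
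$$\|T_\theta\|(\{X\in I\})\geq2\pi|I|+\mathcal F_\theta(X_1)-\mathcal F_\theta(X_2)+\int_{I\times Q}\big(|D\theta|+\xi\cdot D\theta\big).$$
The last term is non negative. For $\theta=\theta_S$ it vanishes and equality holds.
\end{lemma}

\begin{proof}
Let $A$ be the union of the faces $Y=\pm\pi/2$ over $I$, and $B$ the union of the faces $Z=\pm\pi/2$. Then $|B|=2\pi|I|$. Using the inner trace of $\theta$, the mass is
$$\int_{I\times Q}|D\theta|+\int_A|\theta|+\int_B|1-\theta|\ \geq\ \int_{I\times Q}|D\theta|+\int_A\theta-\int_B\theta+2\pi|I|.$$
The divergence theorem gives
$$\int_{I\times Q}\xi\cdot D\theta=\int_A\theta-\int_B\theta+\mathcal F_\theta(X_2)-\mathcal F_\theta(X_1),$$
and the inequality follows. For $\theta_S$ the trace is $0$ on $A$ and $1$ on $B$, and $D\theta_S=-\xi|D\theta_S|$.
\end{proof}

For general $a=b$, a \emph{saddle} is the dilation of $S$ by the factor $2b/\pi$, possibly reflected and translated in $X$. Since $\mathcal F_{\theta_S}$ tends to $\sigma$ at $-\infty$ and to $0$ at $+\infty$, every saddle $T$ satisfies
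\begin{equation}\label{cost}
\lim_{R\to\infty}\Big(\|T\|(\{|X|<R\})-8bR\Big)=\sigma_b:=\Big(\frac{2b}{\pi}\Big)^2\sigma>0.
\end{equation}

\begin{proposition}\label{class}
Let $T$ be locally minimizing, with $\partial T=\partial T_0$ and with support at bounded distance from the $X$-axis. Suppose that, for some constant $C$ and all bounded intervals $I$,
\begin{equation}\label{excess}
\|T\|(\{X\in I\})\leq\int_IL_0+C.
\end{equation}
If $D$ is empty, then $T=0$. Otherwise $T$ is the films if $a<b$, and the walls if $a>b$. If $a=b$, it is the films, the walls or a saddle.
\end{proposition}

\begin{proof}
We first show that $\spt T\subset\R\times\overline Q$. Suppose that $s=\sup_{\spt T}Y>a$. Translate $T$ in $X$ along a maximizing sequence, and apply (B) in the half-space $Y>a$. The support of the limit touches the plane $Y=s$ from one side, so it contains that plane. This is impossible, since it stays near the axis. The other three faces are treated in the same way. If $D$ is empty, the argument works for every $a\in\R$, so $T=0$.

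Assume that $D$ is not empty. Then $T=T_\theta$ for an integer valued $\theta$ vanishing outside $\R\times Q$. Let $L(X)$ be the length of the slice of $T$ at $X$. Where $w(X)>0$, the boundary of the slice consists of the vertices $(\pm w(X),\pm b)$ with alternating signs. Hence $L\geq L_0$, with equality only when the slice is a shortest pair of opposite sides.

By \eqref{excess} and the coarea formula, $L-L_0$ is integrable. So we can choose $X_k^\pm\to\pm\infty$ with $(L-L_0)(X_k^\pm)\to0$. By compactness in $BV$ and lower semicontinuity, we may assume that $\theta(X_k^\pm,\cdot)$ converges in $L^1(Q)$ to a constant $\theta^\pm\in\{0,1\}$. Here $\theta^\pm=0$ if $a<b$, and $\theta^\pm=1$ if $a>b$.

Put $I_k=(X_k^-,X_k^+)$. Let $\theta'$ be any function with the same two limits. Replacing $\theta$ by $\theta'$ over $I_k$ and using minimality, we get
\begin{equation}\label{compare}
\|T_\theta\|(\{X\in I_k\})\leq\|T_{\theta'}\|(\{X\in I_k\})+o(1).
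\end{equation}

If $\theta^+=\theta^-$, take $\theta'$ equal to this constant on $\R\times Q$. The right side of \eqref{compare} is then $\int_{I_k}L_0+o(1)$. So equality holds in the coarea inequality, and the normal of $T$ is orthogonal to $\partial_X$ almost everywhere. Hence $\partial_X\theta=0$ and $\theta=\theta'$.

If $\theta^+\neq\theta^-$, then $a=b$. After a dilation and a reflection we may assume that $b=\pi/2$, $\theta^-=1$ and $\theta^+=0$. Take $\theta'=\theta_S$. Then \eqref{compare} and Lemma \ref{lem-flux} give $|D\theta|+\xi\cdot D\theta=0$ in $\R\times Q$. This means that $\theta$ is a non increasing function of $X-u(Y,Z)$. It is integer valued, with limits $1$ and $0$, so it is a translate of $\theta_S$.
\end{proof}

\section{Construction of the convex domains}\label{domains}

Assume \eqref{hyp}. Let $\gamma$ be the geodesic with $\gamma(0)=p$ and $\gamma'(0)=v$. In Fermi coordinates along $\gamma$,
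$$ds_\Sigma^2=J^2dx^2+dy^2,\qquad J=1-\tfrac12K(x)y^2+O(y^3),$$
where $K(x)=K(\gamma(x))$. Put $F(x)=f(\gamma(x))$. Choose $\ell>0$, as small as we like, such that $F''+KF<0$ on $[-2\ell,2\ell]$. Define
$$W(x)=F(x)-\mu\cos\frac{\pi(g+1)(x+\ell)}{\ell},$$
with $\mu>0$ so small that
\begin{equation}\label{W}
W>0\quad\text{and}\quad W''+KW<0\quad\text{on }[-2\ell,2\ell].
\end{equation}
Then $W<F$ at $\pm\ell$, and $W-F$ has exactly $2g+2$ zeros in $(-\ell,\ell)$, all of them simple.

Let $\rho$ be the smooth function that vanishes for $s\leq0$ and satisfies $\rho''(s)=e^{-1/s}$ for $s>0$. For small $\e>0$, set
$$\Phi=\frac{y^2}{\e^2}+\rho\Big(\frac{|x|-\ell}{\e}\Big)-W(x)^2,\qquad \Omega_\e=\{\Phi<0\},\qquad\Gamma_\e=\partial\Omega_\e.$$
Thus $\Omega_\e=\{|y|<\e w_\e(x)\}$, where $w_\e=W$ on $[-\ell,\ell]$ and $w_\e=0$ for $|x|\geq\ell+C\e$. From now on, $c$ and $C$ denote positive constants that depend only on $\Sigma$, $f$, $\ell$ and $W$.

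\begin{lemma}\label{convex}
For small $\e$, the curve $\Gamma_\e$ is strictly convex.
\end{lemma}

\begin{proof}
We treat $x\geq0$, the other half being analogous. Put $Y=y/\e$ and $s=(x-\ell)/\e$. On $\Gamma_\e$ we have $Y^2+\rho=W^2$ and $s\leq C$. Since $\rho'$ and $\rho''$ are non decreasing, $\rho\leq C\rho'$ and $\rho'\leq C\rho''$ there.

We have $\Phi_y=2Y/\e$ and $\Phi_x=\rho'/\e-2WW'$. If $Y=0$, then $\rho'\geq c$ and so $\Phi_x>0$. Hence $\Gamma_\e$ is smooth, and
$$\tau=Y\partial_x-\tfrac\e2\Phi_x\partial_y$$
is a non zero tangent vector.

The non zero Christoffel symbols are $\Gamma^y_{xx}=Ky+O(y^2)$, $\Gamma^x_{xy}=O(y)$ and $\Gamma^x_{xx}=O(y^2)$. Therefore
$$\nabla^2_{xx}\Phi=\frac{\rho''}{\e^2}-2WW''-2W'^2-2KY^2+O(\e),$$
$$\nabla^2_{xy}\Phi=O(\rho'+\e),\qquad\nabla^2_{yy}\Phi=\frac2{\e^2}.$$
Substituting $Y^2=W^2-\rho$ in the bounded terms gives
$$\nabla^2\Phi(\tau,\tau)=-2W^3(W''+KW)+\frac{Y^2\rho''+\rho'^2/2}{\e^2}+O\Big(\frac{\rho'}\e+\e\Big).$$
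The first term is at least $c$, by \eqref{W}. Moreover,
$$Y^2\rho''+\rho'^2/2\geq c\rho'(Y^2+\rho)\geq c\rho'.$$
So $\nabla^2\Phi(\tau,\tau)>0$ for small $\e$.
\end{proof}

\section{The genus of the minimizers}\label{genus}

We prove Theorem \ref{main} with $\Gamma=\Gamma_\e$ and $h=\e$, for all small $\e$. The geodesic $\{y=t=0\}$ will be called the \emph{axis}. We use the words films and walls also for $\Omega_\e\times\{\pm\e\}$ and $\Gamma_\e\times[-\e,\e]$.

\subsection{Area estimates}

\begin{lemma}\label{tube}
For small $\e$, minimizers with boundary $\Gamma_\e\times\{\e\}-\Gamma_\e\times\{-\e\}$ exist. Each of them lies in $\{|x|\leq\ell+C\sqrt\e\}$, within distance $C\e$ of the axis.
\end{lemma}

\begin{proof}
Fix a compact neighborhood $\mathcal N$ of the segment $|x|\leq\ell$ of the axis. Let $M$ minimize among the currents supported in some compact set containing $\mathcal N$. Comparison with the films shows that its mass is at most $C\e$.

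By monotonicity, no point of $\spt M$ has distance between $C\sqrt\e$ and $c$ from $\partial M$. The part of $M$ at greater distance is then a cycle, and it vanishes by minimality. So $M$ lies within $C\sqrt\e$ of its boundary. In particular, a minimizer in $\mathcal N$ is a global minimizer.

Let $r$ be the distance to the axis. On the axis, the eigenvalues of $\nabla^2r^2$ are $2,2,0$. So near the axis the trace of $\nabla^2r^2$ on every $2$-plane is positive. Apply the first variation formula to $\varphi(r^2)\nabla r^2$, where $\varphi\geq0$ is non decreasing and vanishes on a neighborhood of $\partial M$. This gives $r\leq\max_{\partial M}r\leq C\e$ on $\spt M$.
\end{proof}

Let $M_\e$ be any minimizer, and put
$$\lambda_\e(x)=4\e\min\{w_\e(x),F(x)\}.$$
Near the axis, the metric of the surface $\{x=\text{const}\}$ is $dy^2+F(x)^2dt^2$ up to a factor $1+O(\e)$. So the slice of $M_\e$ at $x$ has length at least $(1-C\e)\lambda_\e(x)$. Since $|\nabla x|=1+O(\e^2)$, the coarea formula gives
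\begin{equation}\label{lower}
\|M_\e\|(\{x\in I\})\geq\int_I\lambda_\e-C\e^2|I|
\end{equation}
for every interval $I$.

For an upper bound, use the films where $w_\e<F$ and the walls where $w_\e>F$. Their area per unit of $x$ is $\lambda_\e+O(\e^2)$. Join them by $2g+2$ rectangles, each of area $O(\e^2)$. This competitor has area at most $\int\lambda_\e+C\e^2$. Applying \eqref{lower} to the complement of $I$, we obtain
\begin{equation}\label{upper}
\|M_\e\|(\{x\in I\})\leq\int_I\lambda_\e+C\e^2.
\end{equation}

\subsection{Blow-ups}

Take a sequence $\e\to0$ and points $x_\e\to x_0\in[-\ell,\ell]$. Put $a=W(x_0)$ and $b=F(x_0)$. Multiply the metric by $\e^{-2}$ and use the coordinates
$$X=\frac{x-x_\e}\e,\qquad Y=\frac y\e,\qquad Z=\frac{bt}\e.$$
The metrics converge smoothly to the Euclidean one. Along a subsequence, $\Omega_\e$ converges to a set $D$ as in Section \ref{flux}. It is of kind i), ii) or iii) according as $(\ell-|x_\e|)/\e$ tends to $+\infty$, to a finite limit or to $-\infty$. For kind ii), recall that $W<F$ at $\pm\ell$.

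By Lemma \ref{tube}, \eqref{upper} and (B), a subsequence of $M_\e$ converges to a current that satisfies the hypotheses of Proposition \ref{class}. So the limit is zero, the films, the walls or a saddle. All of these are smooth and have multiplicity one, so the convergence is $C^1$ up to the boundary. Since $x_\e$ is arbitrary, $M_\e$ is a smooth embedded surface for small $\e$, and it lies in $\{|x|\leq\ell+C\e\}$.

We call a number $x$ a \emph{center} of $M_\e$ if $(x,0,0)\in M_\e$. Among the possible limits, only the saddles meet the axis, and they do so once and transversally. Arguing by contradiction along sequences, we get the following.

\begin{enumerate}
\item[(1)] Every blow-up at centers is a saddle. Hence the centers converge to zeros of $W-F$, and the distance between two distinct centers, divided by $\e$, tends to infinity.
\item[(2)] Let $R$ be large and then $\e$ small. If $x\in[-\ell,\ell]$ is at distance at least $R\e$ from every center, then the rescaled surface near $x$ is $C^1$ close to the films or to the walls. Indeed, the only other possible limit is a saddle centered at distance at least $R$.
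\end{enumerate}

The alternative in (2) cannot change along an interval of such points.

\begin{lemma}\label{one}
Let $z$ be a zero of $W-F$, and let $\delta>0$ be small. For small $\e$, the interval $I=(z-\delta,z+\delta)$ contains exactly one center.
\end{lemma}

\begin{proof}
The function $W-F$ has opposite signs at the ends of $I$. By Proposition \ref{class}, the blow-up is the films at one end and the walls at the other. By (2), the interval $I$ contains a center.

Suppose it contains two centers, along a sequence $\e\to0$. Put $b=F(z)=W(z)$ and fix a large $R$. Below, $o_R(1)$ tends to zero as $R\to\infty$, and $o(1)$ tends to zero with $\e$ for fixed $R$ and $\delta$.

By (1), the two intervals $I_1,I_2$ of radius $R\e$ around the centers are disjoint and contained in $I$. By \eqref{cost} and the convergence of masses,
$$\|M_\e\|(\{x\in I_j\})=\int_{I_j}\lambda_\e+\e^2\big(\sigma_b+o_R(1)+o(1)\big).$$
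Using \eqref{lower} on the rest of $I$, we get
\begin{equation}\label{two}
\|M_\e\|(\{x\in I\})\geq\int_I\lambda_\e+\e^2\big(2\sigma_b-C\delta+o_R(1)+o(1)\big).
\end{equation}

We now build a competitor with a single saddle. The map
$$\Psi(X,Y,Z)=\Big(z+\e X,\ \frac{\e W(z+\e X)}{b}\,Y,\ \frac\e bZ\Big)$$
takes the edges of $\R\times[-b,b]^2$ to the boundary curves over $I$. On bounded sets, $\e^{-2}\Psi^*ds^2$ converges to the Euclidean metric.

For $|X|<R$, take the image of the saddle centered at $0$ whose films lie on the side where $W<F$. On the rest of $I$, take the films where $W<F$ and the walls where $W>F$. The gaps at $X=\pm R$ can be filled with area $\e^2o_R(1)$. At the ends of $I$, the gaps between this surface and $M_\e$ can be filled with area $\e^2o(1)$, because both have the same blow-ups there. Minimality and \eqref{cost} give
$$\|M_\e\|(\{x\in I\})\leq\int_I\lambda_\e+\e^2\big(\sigma_b+C\delta+o_R(1)+o(1)\big).$$
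Compare this with \eqref{two}, letting first $\e\to0$ and then $R\to\infty$. We get $\sigma_b\leq2C\delta$, which is false for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (1) and Lemma \ref{one}, the surface $M_\e$ has exactly $k=2g+2$ centers when $\e$ is small. Fix a large $R$, and cut $M_\e$ along the $2k$ cross sections at distance $R\e$ from the centers. Each cut consists of two arcs.

The piece around a center is $C^1$ close to a truncated saddle, so it is a disk. Between two consecutive such pieces, (2) shows that $x$ has no critical point on $M_\e$ or on its boundary. So this part is the product of two arcs with an interval, and consists of two disks. Each of the two end pieces also consists of two disks, by (2) and the blow-up of kind ii).

Consecutive saddles are joined by these strips, so $M_\e$ is connected. We have glued $k+2(k-1)+4$ disks along $4k$ arcs. Therefore
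$$\chi(M_\e)=2-k=-2g.$$
Since $M_\e$ is orientable and has two boundary components, its genus is $g$. The curve $\Gamma_\e$ is strictly convex by Lemma \ref{convex}, and it is as close to $p$ as we wish.
\end{proof}

\section{Distant slices in $\HH\times\R$}\label{large}

Fix $0<h<\pi/2$. For a bounded set $U\subset\HH\times(-h,h)$ of finite perimeter, let $U_t$ be its section at height $t$, and let $U_{\pm h}$ be its traces. Put
$$\mathcal G(U)=\operatorname{Per}(U;\{|t|<h\})-|U_h|-|U_{-h}|.$$
The usual inequality for perimeters gives
\begin{equation}\label{submod}
\mathcal G(U\cap V)+\mathcal G(U\cup V)\leq\mathcal G(U)+\mathcal G(V).
\end{equation}
Computing the flux of $\partial_t$ above and below the height $t$, we also get
\begin{equation}\label{vert}
\mathcal G(U)\geq-2|U_t|\quad\text{for almost every }t\in(-h,h).
\end{equation}

\begin{lemma}\label{ball}
If $R$ is large and $B\subset\HH$ is a disk of radius $R$, there is $V\subset B\times(-h,h)$ with $\mathcal G(V)<0$.
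\end{lemma}

\begin{proof}
Let $r$ be the distance to the center of $B$, and let $\phi(t)=\log(\cos t/\cos h)$. Take $V=\{r<R-\phi(t)\}$. Then
$$\mathcal G(V)=2\pi\int_{-h}^h\frac{\sinh(R-\phi(t))}{\cos t}\,dt-4\pi(\cosh R-1).$$
As $R\to\infty$, the quotient $\mathcal G(V)/(\pi e^R)$ tends to $2\sin h-2<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{height}]
Use Fermi coordinates $(x,y)$ along a geodesic of $\HH$. Fix $R$ as in Lemma \ref{ball}. For large $L$, let $B_0,\dots,B_g$ be the disks of radius $R$ centered at the points $(jL,0)$. Put $m_j=(j-\frac12)L$ for $1\leq j\leq g$.

The curves $\tanh y=\pm A\cosh(x-m_j)$ are geodesics. For $A=1/\cosh(L/2-R)$, the convex region between them contains all the disks. So, given $\eta\in(0,1)$, we can take $L$ so large that the convex hull of the disks satisfies $|y|<\eta/2$ whenever $|x-m_j|\leq2$. Approximating this hull from outside in the Klein model, we find a domain $\Omega\supset\bigcup B_j$ with strictly convex boundary $\Gamma$ such that
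$$|y|<\eta\quad\text{on }\Omega\cap\{|x-m_j|\leq1\}.$$

Let $M$ be a minimizer with boundary $\Gamma\times\{h\}-\Gamma\times\{-h\}$. By the convex hull property, it lies in $\overline\Omega\times[-h,h]$. Hence, by (A) and (C), it is a smooth embedded surface with boundary.

Write $M=\Omega\times\{\pm h\}+\partial\theta$, with the orientations of Section \ref{flux}. If $\theta$ took a value other than $0$ and $1$, truncation would reduce the mass. So $\theta$ is the characteristic function of a set $U\subset\Omega\times(-h,h)$, and the area of $M$ is $2|\Omega|+\mathcal G(U)$. Thus $U$ minimizes $\mathcal G$ among such sets. We take $U$ open, so that its boundary in $\{|t|<h\}$ is contained in $M$.

\medskip
\emph{Claim 1: for almost every $t$, the section $U_t$ meets every $B_j$.}

Let $V\subset B_j\times(-h,h)$ be given by Lemma \ref{ball}. Since $\mathcal G(U\cup V)\geq\mathcal G(U)$, inequality \eqref{submod} gives $\mathcal G(U\cap V)<0$. The claim follows from \eqref{vert}.

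\medskip
\emph{Claim 2: if $\eta$ is small and $|t|\leq h/2$, then $U_t$ misses the geodesics $x=m_j$.}

Compare $U$ with $U\setminus\{|x-m_j|<1\}$. This adds two cross sections and removes part of the traces, at a total cost of at most $C\eta$. Hence the area of $M$ in $\{|x-m_j|<1,\ |t|<h\}$ is at most $C\eta$.

If the claim failed, $M$ would contain a point with $x=m_j$ and $|t|\leq h/2$. By monotonicity, the area of $M$ in the ball of radius $h/2<1$ about this point would be at least $\pi h^2/4$. This is impossible for small $\eta$.

\medskip
Choose a regular value $t_0\in(-h/2,h/2)$ of $t|_M$ for which Claim 1 holds. Then $U_{t_0}$ has at least $g+1$ components, so $M\cap\{t=t_0\}$ consists of at least $g+1$ closed curves. By the maximum principle, every component of $M\cap\{t>t_0\}$ contains $\Gamma\times\{h\}$, so this set is connected. The same holds for $M\cap\{t<t_0\}$. Hence $M$ is connected and has genus at least $g$.

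Finally, suppose that $h\geq\pi/2$, and use the upper half-plane model with second coordinate $y$. The minimal surfaces $y=\lambda\cos t$, $\lambda>0$, foliate the slab $|t|<\pi/2$ (see \cite{Ha}). On a compact connected minimal surface as in the statement, the function $y/\cos t$ would attain its minimum over this slab at an interior point. By the maximum principle, the surface would then contain an unbounded leaf, which is impossible.
\end{proof}

\end{document}
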